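# Global Exponential State Estimation and Control of the Multidimensional Two-Phase Stefan Problem from Boundary Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper reconstructs the temperature and the phases of a two-phase Stefan problem, in any space dimension, from the temperature on an arbitrarily small part of the wall. The interface is neither measured nor assumed to be regular. The observer is a copy of the enthalpy equation with boundary output injection. We prove that it converges globally and exponentially, with a linear gain from sensor and flux errors, along every bounded trajectory that satisfies a persistent excitation condition. The condition can be certified from boundary data and holds in generic periodic operation. The design is optimal in the following sense: if any observer converges robustly along a trajectory, then this one converges globally along it. At a steady state, this happens exactly when the melting temperature is a regular value of the temperature field. The same estimate gives global exponential tracking by static output feedback.

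## I. Introduction

**a) Background.** In casting, crystal growth and latent heat storage, the liquid–solid interface is hidden inside the material, and sensors reach only the wall. Koga, Diagne and Krstic [1] designed an exponentially stabilizing controller and an exponentially convergent observer for the one-dimensional one-phase Stefan problem. Their observer is driven by the position and the velocity of the interface. The two-phase controller in [2] is also one-dimensional, and it uses the full state.

Much less is known when only the wall temperature is measured. Petrus, Bentsman and Thomas [3] proposed an estimator and tested it in simulation, and [4] proves stability of an observer for a one-dimensional single-phase model. The survey [5] offers a design for the one-phase problem without a proof. It also lists the two-phase observer with a single boundary measurement as an open problem. The closest result is due to Belhadjoudja and Morris [6]. They use the same output injection as we do, and prove global exponential convergence in $L^1$ for a one-dimensional quasilinear diffusion equation with classical solutions. Latent heat takes the problem out of that class: the diffusivity vanishes on a whole interval of enthalpies, and an estimation error stored there does not diffuse.

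In several dimensions, convergence to steady or periodic regimes was studied by energy and monotonicity methods in [7]–[9]. Small smooth solutions are treated in [10], and the stability of the phases under a wall held at the melting temperature in [11]. For large data the interface can change topology, and the temperature can be arbitrarily flat near it (see the discussion in [11]). We know of no exponential estimate for the difference of two large time-dependent solutions in this setting.

**b) Results and contributions.** First, we prove global exponential convergence of a boundary observer for the two-phase problem in every dimension (Theorem 1). Mushy regions, topological changes and contact of the interface with the wall are allowed. The case of an interval answers the two-phase question of [5]. Second, we show that this observer works along every trajectory along which any robust observer works (Theorem 2), and we determine exactly the steady states for which this is so (Theorem 3). Third, we obtain global exponential tracking by a static output feedback (Theorem 4), and exponential stability of generic periodic regimes (Corollary 1).

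The proof never locates the interface. It rests on one observation: the time integral of the temperature and its gradient almost solve the degenerate linear equation that governs the estimation error. Their motion in time therefore forces the error to decay. The tools are classical. We use Duvaut's time integral [12], the potential formulation of the enthalpy equation [13], and Bernstein's device of squaring a gradient. Differentiating in space is the infinitesimal form of the comparison with translates used in free boundary regularity [14]. The indistinguishability argument in Section V follows the approach to detectability in [15].

**c) Organization.** Section II presents the model and Section III the excitation condition. The observer is analyzed in Section IV, and its optimality in Section V. Section VI treats output feedback, and Section VII concludes. The appendix contains the approximation arguments.

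**d) Notations.** The set $\Omega\subset\mathbb R^n$, $n\ge1$, is bounded, open and connected, with $C^\infty$ boundary and outward normal $\nu$. The space $C^{3/2}$ consists of the functions on $\overline\Omega$ whose gradient is Hölder continuous with exponent $1/2$. Norms of boundary data are taken on $\partial\Omega$. The letters $c,C$ denote positive constants that may change from line to line.

## II. Description of the Physical Process

### A. Enthalpy model

Let $u=\int_{T_{\rm m}}^{T}k(T')\,dT'$ be the Kirchhoff temperature, where $k$ is the conductivity and $T_{\rm m}$ is the melting point. Scale time so that the latent heat per unit volume is one. Under a boundary heat flux $q$, the enthalpy $z$ satisfies

$$z_t=\Delta u,\quad u=\theta(z)\quad\text{in }\Omega,\qquad \partial_\nu u=q\quad\text{on }\partial\Omega. \tag{1}$$

The function $\theta$ is Lipschitz, and

$$\theta=0\ \text{ on }[0,1],\qquad 0<\alpha_1\le\theta'\le\alpha_2\ \text{ a.e. outside }[0,1]. \tag{2}$$

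The two phases may thus have different, temperature-dependent properties. The liquid fraction is $\chi(z)=\min\{1,\max\{z,0\}\}$. Across a smooth interface, (1) reduces to the Stefan condition.

A *solution* is bounded on bounded time intervals, is weak-$*$ continuous in time, has $u\in L^2_{\rm loc}(H^1(\Omega))$, and satisfies (1) weakly. Its wall temperature is $y=u|_{\partial\Omega}$.

The sensor occupies a nonempty open set $\Gamma\subset\partial\Omega$. Fix any gain $\ell\in C^\infty(\partial\Omega)$ with $\ell\ge0$, $\ell\not\equiv0$ and $\ell=0$ outside $\Gamma$. Only $\ell y$ is measured. Put $\mathcal B=\partial_\nu+\ell$. Then (1) is equivalent to the Robin problem

$$z_t=\Delta u,\quad u=\theta(z),\qquad \mathcal Bu=g, \tag{3}$$

with the known datum $g=q+\ell y$.

### B. Key properties of the model

Let $p=\mathcal Rf$ solve $-\Delta p=f$, $\mathcal Bp=0$. Let $p=\mathcal Hg$ solve $\Delta p=0$, $\mathcal Bp=g$. Both operators preserve order, and standard elliptic estimates give

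$$\|\mathcal Rf\|_{C^{3/2}}\le C\|f\|_\infty,\quad \|\mathcal Hg\|_{C^{3/2}}\le C\|g\|_{W^{1,\infty}},\quad \|\mathcal Hg\|_\infty\le C\|g\|_{L^n}. \tag{4}$$

By Hopf's lemma, $\phi=\mathcal R1$ is positive on $\overline\Omega$. We measure enthalpy errors in the norm

$$\|f\|_*=\max_{\overline\Omega}\,|\mathcal Rf|/\phi. \tag{5}$$

Since $\int_\Omega f=\int_{\partial\Omega}\ell\,\mathcal Rf$, we have

$$\|f\|_*\le\|f\|_\infty,\qquad\text{and}\qquad \|f\|_{L^1}\le|\Omega|\,\|f\|_*\ \text{ if }f\ge0. \tag{6}$$

Applying $\mathcal R$ to (3) gives

$$\partial_t\mathcal Rz=\mathcal Hg-u. \tag{7}$$

For a boundary disturbance $d$, set

$$\mathcal N_{t_0,t}(d)=\Big\|\int_{t_0}^t|d(\cdot,s)|\,ds\Big\|_{L^n}\le\int_{t_0}^t\|d(s)\|_{L^n}\,ds. \tag{8}$$

The following properties are classical in substance [7], [13]. They are proved in the appendix.

**Lemma 1.** *For bounded $z(t_0)$ and $g$, problem (3) has a unique solution on $[t_0,\infty)$. If $z,z'$ are solutions with data $g,g'$, then:*

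(a) *$\|z\|_\infty\le C(1+\|z(t_0)\|_\infty+\|g\|_\infty)$.*

(b) *If $z(t_0)\le z'(t_0)$ and $g\le g'$, then $z\le z'$.*

(c) *If $\mathcal Rz(t_0)\le\mathcal Rz'(t_0)$ and $g=g'$, then $\mathcal Rz\le\mathcal Rz'$.*

(d) *For $t\ge t_0$,*
$$\|z(t)-z'(t)\|_*\le\|z(t_0)-z'(t_0)\|_*+C\mathcal N_{t_0,t}(g-g'). \tag{9}$$

Given a solution $z$, a time $t_0$ and $\varepsilon\in\mathbb R$, let $z^\varepsilon$ be the solution of (3) with the same $g$ and with $z^\varepsilon(t_0)=z(t_0)+\varepsilon$. By (b), the differences $z^\varepsilon-z$ and $u^\varepsilon-u$ have the sign of $\varepsilon$. Hence (7) gives

$$\int_{t_0}^t|u^\varepsilon-u|\,ds=|\varepsilon|\phi-|\mathcal R(z^\varepsilon-z)(t)|\le|\varepsilon|\phi. \tag{10}$$

## III. Estimation Problem and Persistent Excitation

### A. Problem statement

We want to recover $z$ from $q$ and $\ell y$, with no knowledge of the initial state. The plant is assumed to stay bounded.

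**Assumption 1.** *There is $M$ such that $|z|\le M$, $|q|\le M$, and $\|\int_s^tq\|_{W^{1,\infty}}\le M$ whenever $0\le s\le t\le s+1$.*

The last bound holds if $q$ is uniformly Lipschitz in space. No continuity in time is needed.

Some excitation is also necessary. A region that stays at the melting point can hide any liquid fraction from the sensor. To formulate the condition, consider the Duvaut transform

$$w(t)=\int_{t_0}^tu\,ds,\qquad \Delta w=z(t)-z(t_0),\qquad \partial_\nu w=\int_{t_0}^tq\,ds. \tag{11}$$

By Assumption 1 and the $W^{2,p}$ estimate for the Neumann problem, $w(t)$ is bounded in $C^{3/2}$, uniformly in $t_0$, as long as $t-t_0$ is bounded.

For $n\ge2$, extend $\nu$ smoothly to $\overline\Omega$ with $|\nu|<1$ in $\Omega$, and put $\Pi=I-\nu\nu^\top$. This matrix is invertible in $\Omega$ and is the tangential projection on the wall. For $n=1$, put $\Pi=1$. Write

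$$\mathcal Jf=(f,\ \Pi\nabla f).$$

**Assumption 2 (persistent excitation).** *There are $\tau,\delta>0$ such that*

$$\max_{t_0\le t\le t_0+\tau}|\mathcal Jw(x,t)|\ge\delta\qquad\text{for all }t_0\ge0,\ x\in\overline\Omega. \tag{12}$$

In words, during each time window every point either spends some time off the melting temperature or carries some net heat flux. Both standing and moving interfaces can satisfy (12).

### B. Certification from boundary data

**Proposition 1.** *Let Assumption 1 hold.*

(a) *There is $C_0=C_0(\Omega,\ell)$ such that Assumption 2 holds if, for all $t_0\ge0$,*
$$\min_{\overline\Omega}\Big|\mathcal J\mathcal H\int_{t_0}^{t_0+\tau}(q+\ell y)\,dt\Big|\ge C_0M+\delta.$$

(b) *If $\Omega=(0,L)$, there is $C_0=C_0(L,M)$ such that Assumption 2 holds, with $\delta=1$, if for all $t_0\ge0$,*
$$\Big|\int_{t_0}^{t_0+\tau}y(0,t)\,dt\Big|+\Big|\int_{t_0}^{t_0+\tau}q(0,t)\,dt\Big|\ge C_0.$$

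*Proof.* By (7), $w(t_0+\tau)=\mathcal H\int g\,dt-\mathcal R(z(t_0+\tau)-z(t_0))$. Part (a) now follows from (4). In (b), the two integrals are $w(0,t_0+\tau)$ and $-w_x(0,t_0+\tau)$. Since $|w_{xx}|\le2M$, both are bounded in terms of $L$ and $M$ if $|\mathcal Jw(x,t_0+\tau)|<1$ at some $x$. ∎

Test (a) requires one linear elliptic solve and does not involve $\theta$. In one dimension, it suffices that the mean wall temperature or the mean heat flux stays away from zero.

## IV. State Estimation Design

Let $q_{\rm m}$ and $y_{\rm m}$ be bounded, possibly corrupted, readings of $q$ and $y$. The observer is

$$\hat z_t=\Delta\hat u,\quad \hat u=\theta(\hat z),\qquad \partial_\nu\hat u=q_{\rm m}+\ell\,(y_{\rm m}-\hat u). \tag{13}$$

This is problem (3) with datum $g+d$, where $d=q_{\rm m}-q+\ell(y_{\rm m}-y)$. Put $\tilde z=\hat z-z$.

**Theorem 1.** *Let the plant (1) satisfy Assumptions 1 and 2. There are $C,\gamma>0$, depending only on $\Omega,\ell,\alpha_1,\alpha_2,M,\tau,\delta$, such that for all $t\ge t_0\ge0$, every $\hat z(t_0)\in L^\infty(\Omega)$ and every bounded $d$,*

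$$\|\tilde z(t)\|_*\le Ce^{-\gamma(t-t_0)}\|\tilde z(t_0)\|_*+C\int_{t_0}^te^{-\gamma(t-s)}\|d(s)\|_{L^n}\,ds, \tag{14}$$

$$\|\tilde z(t)\|_{L^1}\le Ce^{-\gamma(t-t_0)}\|\tilde z(t_0)\|_\infty+C\int_{t_0}^te^{-\gamma(t-s)}\|d(s)\|_{L^n}\,ds. \tag{15}$$

Since $\theta$ and $\chi$ are Lipschitz, (15) also bounds $\|\hat u-u\|_{L^1}$ and $\|\chi(\hat z)-\chi(z)\|_{L^1}$. In the absence of mushy regions, the last quantity is the volume between the true and the estimated interfaces.

The central step is the following *local contraction property*: there are $\tau,r>0$ and $\sigma\in(0,1)$ such that

$$\|z^\varepsilon(t_0+\tau)-z(t_0+\tau)\|_*\le(1-\sigma)|\varepsilon|\qquad\text{for all }t_0\ge0,\ |\varepsilon|\le r. \tag{16}$$

The proof has three parts.

- An integral transformation produces approximate solutions of the linearized error equation (Section IV-A).
- A barrier built from these functions gives (16) (Section IV-B).
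- Comparison arguments turn (16) into the global estimates (Section IV-C).

### A. Integral transformation and error equation

We differentiate only smooth approximations. The appendix constructs them with the following properties.

**Lemma 2.** *Let $z$ solve (3) on $[t_0,t_0+\tau]$ with bounded data. For $0<\mu\le1$ there are smooth $\theta_\mu$, $g_\mu$, $z_{0,\mu}$ and $0\le\omega_\mu\le1$ with the following properties. The solution $z^\varepsilon_\mu$ of (3) with $\theta_\mu$, $g_\mu$ and initial value $z_{0,\mu}+\varepsilon\omega_\mu$ is smooth in $(x,t,\varepsilon)$ and nondecreasing in $\varepsilon$. Moreover, with constants independent of $\mu$:*

(a) *$\theta_\mu'\ge\mu$ and $|\theta_\mu(\xi)|\le C(1+|\xi|)\,\theta_\mu'(\xi)$ for all $\xi\in\mathbb R$.*

(b) *For $|\varepsilon|\le1$, $|z_\mu^\varepsilon|\le C(1+\|z(t_0)\|_\infty+\|g\|_\infty)$. Also,*
$$\sup_t\Big\|\int_{t_0}^tg_\mu\Big\|_{W^{1,\infty}}\le C\sup_t\Big\|\int_{t_0}^tg\Big\|_{W^{1,\infty}}.$$

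(c) *As $\mu\to0$, $\mathcal Rz^\varepsilon_\mu\to\mathcal Rz^\varepsilon$ uniformly, and $u_\mu^\varepsilon=\theta_\mu(z_\mu^\varepsilon)\to u^\varepsilon$ in $L^2$.*

Let Assumptions 1 and 2 hold. Translate time so that $t_0=0$, and work on $[0,\tau]$ with $|\varepsilon|\le1$. All constants below are independent of $t_0$, $\mu$ and $\varepsilon$.

*1) Direct transformation.* The primitive $\int_0^tg=\int_0^tq+\ell w$ is bounded in $W^{1,\infty}(\partial\Omega)$, by Assumption 1 and the bound on $w$. By Lemma 2(b), so is $G(t)=\int_0^tg_\mu$. Define

$$\Phi=\mathcal HG-\mathcal Rz_\mu^\varepsilon.$$

From (4) and (7),

$$\Phi_t=u_\mu^\varepsilon,\qquad \Delta\Phi=z_\mu^\varepsilon,\qquad \mathcal B\Phi=G,\qquad \|\Phi(t)\|_{C^{3/2}}\le C. \tag{17}$$

*2) Error equation.* Put

$$a=\theta_\mu'(z_\mu^\varepsilon),\qquad \mathcal L=\partial_t-a\Delta,\qquad P=\mathcal R\,\partial_\varepsilon z^\varepsilon_\mu.$$

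The operator $\mathcal L$ obeys the maximum principle with the boundary operator $\mathcal B$. We have no lower bound on $a$ that is uniform in $\mu$, and we use none.

Differentiating (7) in $\varepsilon$ gives $P_t=-a\,\partial_\varepsilon z_\mu^\varepsilon=a\Delta P$. Since $\partial_\varepsilon z_\mu^\varepsilon\ge0$, it follows that

$$P_t\le0,\qquad 0\le P\le P(0)=\mathcal R\omega_\mu\le\phi. \tag{18}$$

The amount $\phi-P$ by which the error has decayed satisfies

$$\mathcal L(\phi-P)=a,\qquad \mathcal B(\phi-P)=0,\qquad (\phi-P)(0)\ge0. \tag{19}$$

We must bound it from below at time $\tau$.

*3) Approximate solutions.* The next lemma is the key point. In its first estimate, the whole right-hand side carries the factor $a$.

**Lemma 3.** *The vector function $J=\mathcal J\Phi$ satisfies*

$$|\mathcal LJ|\le Ca\,(1+|\nabla J|)\ \text{ in }\Omega,\qquad |\partial_\nu J|\le C\ \text{ on }\partial\Omega. \tag{20}$$

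*Proof.* By (17) and Lemma 2(a),
$$|\mathcal L\Phi|=|\theta_\mu(z_\mu^\varepsilon)-az_\mu^\varepsilon|\le Ca.$$
Also $|\partial_\nu\Phi|\le C$. Differentiating $\Phi_t=\theta_\mu(\Delta\Phi)$ in space gives $\mathcal L\nabla\Phi=0$. If $n=1$, the proof is finished, because $\partial_\nu\Phi_x=\pm z_\mu^\varepsilon$ is bounded.

Let $n\ge2$ and $V=\Pi\nabla\Phi$. The product rule gives
$$|\mathcal LV|\le Ca(1+|D^2\Phi|),\qquad \nabla V=\Pi D^2\Phi+O(1).$$
At a given point, choose an orthonormal basis whose last vector is parallel to $\nu$ (any basis if $\nu=0$). The first $n-1$ rows of $\Pi D^2\Phi$ are those of $D^2\Phi$. By symmetry, they determine every entry of $D^2\Phi$ except the last diagonal one. That entry is determined by the trace $\Delta\Phi=z_\mu^\varepsilon$, which is bounded. Hence $|D^2\Phi|\le C(1+|\nabla V|)$, and the first estimate follows.

On the wall,
$$\partial_\nu V=\Pi D^2\Phi\,\nu+O(1)=\Pi\nabla(\nu\cdot\nabla\Phi)+O(1).$$
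The term $\Pi\nabla(\nu\cdot\nabla\Phi)$ is the tangential gradient of $\partial_\nu\Phi=G-\ell\Phi$, which is bounded. ∎

### B. Local contraction

**Proposition 2.** *Assumptions 1 and 2 imply (16).*

*Proof.* We first transfer the excitation from the plant to $J$. The function
$$\Phi(t)-\Phi(0)-w(t)=\int_0^t(u_\mu^\varepsilon-u_\mu^0)\,ds+\int_0^t(u_\mu^0-u)\,ds$$
is bounded in $C^{3/2}$. The first integral is at most $|\varepsilon|\phi$ in modulus, because its derivative in $\varepsilon$ is $P(0)-P(t)\in[0,\phi]$. The second tends to zero in $L^2(\Omega)$ as $\mu\to0$, uniformly in $t$.

By interpolation between $L^2$ and $C^{3/2}$, there is $r\in(0,1]$, independent of $t_0$, such that
$$|J(t)-J(0)-\mathcal Jw(t)|\le\delta/2$$
for all $|\varepsilon|\le r$ and all sufficiently small $\mu$. Fix such $\varepsilon$ and $\mu$, and fix $x_0\in\overline\Omega$. Put $J_0=J(x_0,0)$ and $\eta=\delta^2/16$. By (12), there is $t_1\in[0,\tau]$ with

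$$|J(x_0,t_1)-J_0|^2\ge4\eta. \tag{21}$$

We now build the barrier. By (17),
$$|J(x,0)-J_0|^2\le C|x-x_0|\le\eta+K|x-x_0|^2,$$
where $K=C^2/(4\eta)$. Therefore
$$Z=|J-J_0|^2-K|x-x_0|^2-\eta$$
is nonpositive at $t=0$. Since $J$ is bounded, Lemma 3 and Young's inequality give

$$\mathcal LZ=2(J-J_0)\cdot\mathcal LJ-2a|\nabla J|^2+2nKa\le C_1a,\qquad \mathcal BZ\le C_1,$$

with $C_1$ independent of $x_0$.

To remove the boundary term, fix a smooth function $\zeta$ with
$$\zeta=0\ \text{ and }\ \partial_\nu\zeta=1\ \text{ on }\partial\Omega,\qquad C_1|\zeta|\le\eta\ \text{ in }\Omega.$$
One can take $\zeta=-\rho\,\psi(\operatorname{dist}(x,\partial\Omega)/\rho)$, with $\rho$ small and $\psi$ a smooth compactly supported function equal to the identity near $0$. Then $Y=Z-C_1\zeta-\eta$ satisfies

$$\mathcal LY\le C_2a,\qquad \mathcal BY\le0,\qquad Y(0)\le0,$$

where $C_2=C_1(1+\|\Delta\zeta\|_\infty)$.

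By (19) and the maximum principle, $Y\le C_2(\phi-P)$. By (21), $Y(x_0,t_1)\ge\eta$. Since $P$ is nonincreasing in time,
$$P(x_0,\tau)\le P(x_0,t_1)\le\phi(x_0)-\eta/C_2.$$
The point $x_0$ was arbitrary. Hence $0\le P(\tau)\le(1-\sigma)\phi$, with $\sigma=\min\{1/2,\ \eta/(C_2\max\phi)\}$. Integrate this inequality in $\varepsilon$ and let $\mu\to0$, using Lemma 2(c). This gives (16). ∎

### C. Global stability analysis

**Proposition 3.** *If (16) holds, there is $\kappa<1$ such that every solution of (13) satisfies*

$$\|\tilde z(t_0+\tau)\|_*\le\kappa\|\tilde z(t_0)\|_*+C\mathcal N_{t_0,t_0+\tau}(d)\qquad(t_0\ge0). \tag{22}$$

*Moreover, (14) and (15) hold.*

*Proof.* By (9), it suffices to prove (22) for $d=0$. Let $\varepsilon=\|\tilde z(t_0)\|_*$. Lemma 1(c) gives
$$\mathcal Rz^{-\varepsilon}\le\mathcal R\hat z\le\mathcal Rz^\varepsilon.$$
It is thus enough to show that $\|z^{\pm\varepsilon}-z\|_*\le\kappa\varepsilon$ at time $t_0+\tau$. We treat the plus sign, the other being identical. Put
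$$\lambda=\alpha_1/\max\phi,\qquad R=\max\{r,\ 2/(1-e^{-\lambda\tau})\}.$$

For $\varepsilon\le r$, the claim is (16).

For $r\le\varepsilon\le R$, (9) and (16) give, at time $t_0+\tau$,
$$\|z^\varepsilon-z\|_*\le\|z^\varepsilon-z^r\|_*+\|z^r-z\|_*\le\varepsilon-\sigma r\le(1-\sigma r/R)\varepsilon.$$

For $\varepsilon\ge R$, we use $u^\varepsilon-u\ge\alpha_1(z^\varepsilon-z-1)$, which follows from (2). By (7), the function $p=\mathcal R(z^\varepsilon-z)\ge0$ satisfies
$$p_t\le\alpha_1(\Delta p+1),\qquad \mathcal Bp=0,\qquad p(t_0)=\varepsilon\phi.$$
The function $(1+\varepsilon e^{-\lambda(t-t_0)})\phi$ is a supersolution of this linear problem. Therefore, at time $t_0+\tau$,
$$\|z^\varepsilon-z\|_*\le1+\varepsilon e^{-\lambda\tau}\le\tfrac12(1+e^{-\lambda\tau})\,\varepsilon.$$
This proves (22). Iterating it, and using (8) and (9) on the last incomplete window, gives (14).

Finally, let $z_\pm$ solve (3) with data $g\pm|d|$ and initial values $z(t_0)\pm\|\tilde z(t_0)\|_\infty$. By Lemma 1(b), both $z$ and $\hat z$ lie between $z_-$ and $z_+$. So (6) gives $\|\tilde z\|_{L^1}\le|\Omega|\,\|z_+-z_-\|_*$. Applying (14) to $z_+$ and to $z_-$ yields (15). ∎

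Propositions 2 and 3 prove Theorem 1.

**Remark 1.** The temperature estimate converges in an integral sense even without excitation. If $d=0$ and $\varepsilon=\|\tilde z(t_0)\|_\infty$, then $z^{-\varepsilon}\le\hat z\le z^\varepsilon$. By (10), $\int_{t_0}^\infty|\hat u-u|\,dt\le2\varepsilon\phi$.

## V. Optimality of the Design

### A. Comparison with arbitrary observers

By an *observer* we now mean any rule that returns a bounded estimate $\hat z(t)$ from a starting time $t_0$, a bounded initial guess, and the readings $(q_{\rm m},\ell y_{\rm m})$ on $[t_0,t]$. It is *consistent* if it reproduces every solution of (1) when it is started on that solution and given its exact signals. It is *robust along $z$* if there are $\tau_0,r,C>0$ such that

$$\|\tilde z(t_0+\tau_0)\|_*\le\tfrac12\|\tilde z(t_0)\|_*+C\mathcal N_{t_0,t_0+\tau_0}\big(|q_{\rm m}-q|+\ell|y_{\rm m}-y|\big) \tag{23}$$

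for all $t_0\ge0$, all bounded readings, and all guesses with $\|\tilde z(t_0)\|_*\le r$. This asks only for uniform local exponential convergence and a finite gain from the reading errors.

**Theorem 2.** *Let $z$ and $q$ be bounded. The following statements are equivalent.*

(i) *Some consistent observer is robust along $z$.*

(ii) *The observer (13) satisfies the global estimates (14) and (15), for some $C,\gamma>0$.*

*Proof.* Assume (ii). Then (16) holds for large $\tau$, and iterating (22) gives (23). The observer (13) is consistent by uniqueness. This proves (i).

Assume (i), and let $|\varepsilon|\le r$. The function $z^\varepsilon$ solves (1) with flux $q-\ell(y^\varepsilon-y)$. Put $t_k=t_0+k\tau_0$, and on $\partial\Omega$ define
$$f_k=\int_{t_k}^{t_{k+1}}|y^\varepsilon-y|\,dt.$$
Start the given observer at time $t_k$ from $z^\varepsilon(t_k)$, and feed it the signals of $z^\varepsilon$. By consistency, it returns $z^\varepsilon$. By (9), $\|z^\varepsilon(t_k)-z(t_k)\|_*\le|\varepsilon|$. Hence (23) gives
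$$\|z^\varepsilon(t_{k+1})-z(t_{k+1})\|_*\le|\varepsilon|/2+C\|f_k\|_{L^n}.$$

Taking traces in (10) gives $\sum_kf_k\le|\varepsilon|\phi$, and so $\sum_k\|f_k\|_{L^n}^n\le C|\varepsilon|^n$. For each integer $N\ge1$, some $k<N$ therefore has $\|f_k\|_{L^n}\le C|\varepsilon|N^{-1/n}$. Fix $N$ so large that the error at $t_{k+1}$ is at most $3|\varepsilon|/4$. By (9), it stays below this value afterwards. Thus (16) holds with $\tau=N\tau_0$, and Proposition 3 gives (ii). ∎

### B. Exact criterion at steady states

**Theorem 3.** *Let $z$ be a time-independent solution of (1) with temperature $h\in C^\infty(\overline\Omega)$. The statements of Theorem 2 hold if and only if $\nabla h\ne0$ at every zero of $h$ in $\overline\Omega$.*

This is the steady form of Assumption 2, except that the melting isotherm may now be tangent to the wall.

*Proof.* The function $h$ is harmonic. For $b\ne0$, choose a measurable $z_b$ with $\theta(z_b)=h+b$. It is a steady solution of (3) with datum $g+b\ell$.

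*Sufficiency.* Let $b>0$ be small, so that $|\nabla h|\ge c$ on $\{|h|\le b\}$. Define $F$ by $F(0)=F'(0)=0$ and $F''=-\mathbf 1_{[-b,b]}$. Then
$$-\Delta F(h)=\mathbf 1_{\{|h|\le b\}}|\nabla h|^2,\qquad |F(h)|\le Cb,\qquad |\mathcal BF(h)|\le Cb.$$
Hence $\mathcal R\mathbf 1_{\{|h|\le b\}}\le Cb$. Since $0\le z_b-z\le b/\alpha_1+\mathbf 1_{\{|h|\le b\}}$, we get
$$0\le\mathcal R(z_b-z)\le Kb,$$
with $K$ independent of $b$.

Let $z'$ solve (3) with datum $g$ and $z'(0)=z_b$. By Lemma 1(b), $z\le z'(t)\le z_b$. Comparing $z'$ with its time translates then shows that it is nonincreasing in time. By (7),
$$t\,(u'(t)-h)\le\int_0^t(u'-h)\,ds\le Kb.$$
At $t=3K$ we have $u'<h+b/2$, and so $z'\le z_{b/2}$. By induction, $z'(3Kk)\le z_{b/2^k}$.

For small $\varepsilon>0$, take $b=2\alpha_2\varepsilon$, so that $z+\varepsilon\le z_b$. Then
$$\|z^\varepsilon(t_0+3Kk)-z\|_*\le C2^{-k}\varepsilon.$$
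Negative $\varepsilon$ is symmetric. Thus (16) holds for large $k$, and Proposition 3 applies.

*Necessity.* Suppose that (14) holds and that $h(x_0)=0$, $\nabla h(x_0)=0$. Apply (14) to $\hat z=z_{\pm b}$, for which $d=\pm b\ell$, and let $t\to\infty$. This gives $\|z_{\pm b}-z\|_*\le Cb$. Since $z_b-z_{-b}\ge f_b:=\mathbf 1_{\{|h|<b\}}$, we obtain $\|f_b\|_*\le Cb$.

If $n=1$, then $h\equiv0$ and $\|f_b\|_*=1$, which is a contradiction for small $b$.

Let $n\ge2$, and let $E$ be the fundamental solution of $-\Delta$ with pole $x_0$. When $n=2$, add a constant so that $E\ge1$ in $\Omega$. Green's identity gives
$$\int_\Omega Ef_b=c_0\,\mathcal Rf_b(x_0)+\int_{\partial\Omega}\mathcal Rf_b\;\mathcal BE,$$
with $c_0=1$ if $x_0\in\Omega$ and $c_0=1/2$ if $x_0\in\partial\Omega$. In both cases $\mathcal BE$ is integrable on the wall. Therefore

$$\int_{\{|h|<b\}}|x-x_0|^{2-n}\,dx\le Cb. \tag{24}$$

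If $D^2h(x_0)=0$, the set $\{|h|<b\}$ contains all points of $\Omega$ within $cb^{1/3}$ of $x_0$. The integral is then at least $cb^{2/3}$, contradicting (24).

Otherwise, the quadratic form $Q$ of $D^2h(x_0)$ is nonzero and trace-free. Being even, it takes both signs in every open half-space whose boundary passes through the origin. Take the inward half-space if $x_0\in\partial\Omega$, and any half-space otherwise. Choose $A,B$ in it with $Q(A)>0>Q(B)$.

For small $\rho$, consider the tube of parallel segments from $x_0+\rho(A+\xi)$ to $x_0+\rho(B+\xi)$, where $\xi\perp B-A$ and $|\xi|\le c$. It lies in $\Omega\cap\{c\rho<|x-x_0|<C\rho\}$. Along each segment, $h$ passes from above $c\rho^2$ to below $-c\rho^2$, while $|\nabla h|\le C\rho$. If $c\rho^2>b$, each segment therefore meets $\{|h|<b\}$ in a set of length at least $cb/\rho$. The tube contributes at least
$$c\,\rho^{2-n}\,\rho^{n-1}\,b/\rho=cb$$
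to (24). Taking $\rho$ in a geometric sequence gives $c\log(1/b)$ disjoint tubes of this kind. This again contradicts (24) as $b\to0$. ∎

**Remark 2.** The setpoint in [1] has $h\equiv0$. No robust observer driven by the wall temperature exists there, so the interface sensor in [1] cannot simply be dropped. On an interval, any nonzero steady heat flux through the material removes the obstruction.

## VI. Output-Feedback Control

Let $z_{\rm r}$ be a reference solution of (1), with flux $q_{\rm r}$ and wall temperature $y_{\rm r}$. Consider the control law

$$q=q_{\rm r}+\ell\,(y_{\rm r}-y)+d, \tag{25}$$

where the bounded disturbance $d$ collects sensor and actuator errors. The feedback correction acts only on $\Gamma$.

**Theorem 4.** *Suppose that $z_{\rm r}$ satisfies Assumptions 1 and 2, or is a steady state that satisfies the condition of Theorem 3. For every bounded initial state, the closed-loop system (1), (25) has a unique global bounded solution, and $z-z_{\rm r}$ obeys (14) and (15). If $d=0$, then in addition:*

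(a) *The observer (13), given the exact closed-loop signals, converges exponentially to $z$ in $L^1$.*

(b) *If $z(0)\le z_{\rm r}(0)$, then $z\le z_{\rm r}$ and $q\ge q_{\rm r}$ for all time. In particular, the liquid fraction never overshoots the reference.*

*Proof.* The closed loop is (3) with datum $g_{\rm r}+d$, where $g_{\rm r}=q_{\rm r}+\ell y_{\rm r}$. It is thus the observer (13) for the plant $z_{\rm r}$. Lemma 1 and Theorem 1 or 3 give the first assertions.

If $d=0$, the observer receives $q+\ell y=g_{\rm r}$, so it also converges exponentially to $z_{\rm r}$. This proves (a). Part (b) follows from Lemma 1(b) and (25). ∎

For a steady reference, the law is $q=\partial_\nu h+\ell(h-y)$. It contains neither the latent heat nor the heat capacities. The liquid region therefore converges exponentially to $\{h>0\}$ however large the errors in these parameters are.

For example, let $\Omega=(0,L)$ lose heat at a constant rate $\bar q>0$ at $x=L$. The law
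$$q(0,t)=\bar q+\ell\,\big(\bar q\,s_{\rm r}-y(0,t)\big)$$
drives the liquid region to $(0,s_{\rm r})$, for any $s_{\rm r}\in(0,L)$ and from any initial state, using one thermometer.

Cyclic operation, such as the charging and discharging of a heat store, is covered as well.

**Corollary 1.** *Let $g$ be smooth and periodic in time, with mean $\bar g$. Suppose that $\mathcal J\mathcal H\bar g$ does not vanish on $\overline\Omega$. Then (3) has a unique periodic solution with the period of $g$, and every solution converges to it exponentially in $L^1$. For an arbitrary smooth periodic $g$, the hypothesis holds for $g+b\ell$ for all $b$ outside a closed set of measure zero.*

*Proof.* Let $z$ be any solution of (3). It is bounded by Lemma 1(a). By (4) and (7), $w$ is bounded in $C^{3/2}$ on unit time intervals. Since $\int q=\int g-\ell w$, Assumption 1 holds. Proposition 1(a), with $\tau$ a large multiple of the period $\tau_1$, gives Assumption 2.

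By (15), any other solution approaches $z$ exponentially. Apply this to $z(\cdot+\tau_1)$. The sequence $z(k\tau_1)$ is then bounded and converges in $L^1$, hence in $\|\cdot\|_*$. By (9), its limit is the initial value of a periodic solution. Attraction and uniqueness follow from (15).

Finally, $\mathcal H(\bar g+b\ell)=\mathcal H\bar g+b$. Sard's theorem, applied to $\mathcal H\bar g$ on $\overline\Omega$ and, when $n\ge2$, to its restriction to the wall, proves the last statement. ∎

## VII. Conclusion

The wall temperature on a small patch suffices to estimate and control a two-phase Stefan problem in any dimension. The main findings are as follows.

1. Under persistent excitation, boundary output injection recovers the temperature and the phases globally and exponentially, with no regularity of the interface.
2. No consistent observer is robust along more trajectories. Among steady states, the admissible ones are exactly those without a critical point at the melting temperature.
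3. The same estimate gives global exponential tracking by static feedback.

Two questions remain open. The rate $\gamma$ is not assigned freely here, as the observer rate is in the backstepping design [1]. For unsteady trajectories, we have also not shown that an explicit condition of the type (12) is necessary.

## Appendix: Proofs of Lemmas 1 and 2

*1) Regularized data.* Let $\rho_\mu$ denote standard mollifiers of radius $\mu$, and put
$$\theta_\mu(\xi)=(\rho_\mu*\theta)(\xi)-(\rho_\mu*\theta)(0)+\mu\xi.$$
Then $\theta_\mu(0)=0$, $\theta'_\mu=\rho_\mu*\theta'+\mu$, and $|\theta_\mu(\xi)-\theta(\xi)|\le C\mu(1+|\xi|)$. By (2),
$$|\theta(\xi)|\le(\alpha_2/\alpha_1)\,|\xi|\,\theta'(\xi)\quad\text{a.e.}$$
Mollifying this inequality, and using $|(\rho_\mu*\theta)(0)|\le\alpha_2\mu$, gives Lemma 2(a).

Choose a smooth $\omega_\mu$ with values in $[0,1]$ that vanishes within distance $2\mu$ of the wall and equals one beyond distance $3\mu$. Put $z_{0,\mu}=\omega_\mu\,(\rho_\mu*z(t_0))$. The same operation applied to $z(t_0)+\varepsilon$ gives $z_{0,\mu}+\varepsilon\omega_\mu$.

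Extend $g$ by zero before $t_0$. Convolve it in time with a smooth probability density supported in $(\mu,2\mu)$. If $n\ge2$, also apply the heat semigroup of $\partial\Omega$ for time $\mu$. Call the result $g_\mu$. This operation is linear, preserves order, and does not increase the supremum norm. It commutes with integration in time and is bounded on $W^{1,\infty}(\partial\Omega)$, uniformly in $\mu$. This gives the second bound in Lemma 2(b).

*2) Regularized solutions.* In terms of the temperature, the regularized equation is $u_t=A(u)\Delta u$, with $A$ smooth and $\mu\le A\le\alpha_2+\mu$. The data vanish near $\partial\Omega\times\{t_0\}$, so all compatibility conditions hold. Such a uniformly parabolic Robin problem has a unique global classical solution [16, Ch. V, Thm. 7.4]. Schauder estimates and the implicit function theorem make it smooth in $(x,t,\varepsilon)$.

The classical comparison principle gives monotone dependence on the initial and boundary data. It also gives
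$$|u_\mu|\le\|u_\mu(t_0)\|_\infty+\|g\|_\infty\,\mathcal H1.$$
Since $|\theta_\mu(\xi)|\ge\alpha_1(|\xi|-2)$, this proves the first bound in Lemma 2(b). Multiplying the equation for $z_\mu$ by $u_\mu$ bounds $u_\mu$ in $L^2(H^1)$ on bounded time intervals.

*3) Convergence and uniqueness.* For $f=z_\mu-z_{\mu'}$, equation (7) and the monotonicity of $\theta$ give

$$\frac12\frac{d}{dt}\int_\Omega f\,\mathcal Rf+\frac1{\alpha_2}\|\theta(z_\mu)-\theta(z_{\mu'})\|_{L^2}^2\le C\big(\mu+\mu'+\|g_\mu-g_{\mu'}\|_{L^n}\big).$$

The quantity $\int f\,\mathcal Rf$ is equivalent to $\|\mathcal Rf\|_{H^1}^2$. Hence $\mathcal Rz_\mu$ converges in $C(H^1)$, and by (4) it converges uniformly. In addition, $z_\mu(t)$ converges weak-$*$ for each $t$, and $u_\mu$ converges in $L^2$. By monotonicity of $\theta$ (Minty's argument), the limits satisfy $u=\theta(z)$, so they solve (3).

For two solutions with the same data, the same inequality holds with zero right-hand side. This proves uniqueness, and with it Lemma 2(c). Parts (a) and (b) of Lemma 1 pass to the limit.

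*4) Comparison of potentials.* For two regularized solutions, put
$$S=\mathcal R(z_\mu-z'_\mu)-\mathcal H\int_{t_0}^t(g_\mu-g'_\mu)\,ds.$$
Then $S_t=a'\Delta S$, where $a'\ge\mu$ is a difference quotient of $\theta_\mu$. On the wall, $\mathcal BS=-\int_{t_0}^t(g_\mu-g'_\mu)\,ds$.

Suppose that $S(t_0)\le\varepsilon\phi$ with $\varepsilon\ge0$. The time-independent function
$$\varepsilon\phi+\mathcal H\int_{t_0}^{t_1}|g_\mu-g'_\mu|\,ds$$
is a supersolution on $[t_0,t_1]$, so it bounds $S$ there. Let $\mu\to0$, use the last estimate in (4), and exchange the roles of the two solutions. This proves parts (c) and (d) of Lemma 1. ∎
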